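\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\T}{{\bf T}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\wV}{\widetilde V}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Sharp continuum limit at real energies]{Sharp continuum limit for lattice Schr\"odinger operators at real energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the boundary values of the resolvent of a periodic lattice Hamiltonian of mesh size $h$ with those of its continuum limit, near a band extremum or a Dirac point. For smooth long-range potentials they converge in the operator norm from $L^{2,s}$ to $L^{2,-s}$ for every $s>1/2$. The error is $O(h^{\kappa\min\{s-1/2,1\}})$, with an additional factor $|\log h|^{1/2}$ at $s=3/2$. Here $\kappa=2$ for scalar potentials at the bottom of the spectrum of any connected periodic graph, and $\kappa=1$ at Dirac points. On the standard lattices this rate is attained for every such potential, and convergence fails in the Agmon--H\"ormander space $\cB^*$. We also prove norm convergence for singular short-range potentials, and norm convergence of the S-matrix. No unique continuation property is assumed.
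\end{abstract}

\maketitle

\section{Introduction}

Near a band edge or a conical point, waves on a periodic lattice are expected to obey a differential equation. To make this precise one fixes a reference energy $E_0$, introduces a mesh size $h$, and compares
\[
H_h=h^{-\nu}(-\Delta_{\Gamma_h}-E_0)+V_h
\]
with an operator $H=P(D)+\wV(x)$ on $\R^d$. For scattering theory the comparison has to be made on the continuous spectrum, that is, for the boundary values of $R_h(z)=(H_h-z)^{-1}$ and $R(z)=(H-z)^{-1}$. Isozaki and Jensen \cite{IJ} proved that the lattice solutions converge in $L^{2,-s}$, $s>1/2$, for each sufficiently smooth and decaying right-hand side. Their argument is by compactness and gives no rate. At real energies it admits compactly supported potentials, and only at a unique global minimum of a band.

The purpose of this paper is to determine the size of the error. Let $K_h$ be the discretization operator of \S\ref{ss:gauge} and $J_h=K_h^*$. For $0<\delta\le1/2$ put
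\begin{equation}\label{Omega}
\Omega_s(\delta)=\begin{cases}\delta^{s-1/2},&1/2<s<3/2,\\ \delta|\log\delta|^{1/2},&s=3/2,\\ \delta,&s>3/2.\end{cases}
\end{equation}
Assume that $\partial^\alpha V=O(|x|^{-\mu-|\alpha|})$ for some $\mu>0$ and all $\alpha$. We show that
\begin{equation}\label{intro1}
\|J_hR_h(E\pm i0)K_h-R(E\pm i0)\|_{{\bf B}(L^{2,s},L^{2,-s})}\le C\,\Omega_s(h^\kappa)
\end{equation}
for all $s>1/2$, locally uniformly in $E\notin\{0\}\cup\sigma_p(H)$ (Theorem \ref{thm:main}). The order $\kappa\in\{1,2\}$ is read off from the Taylor expansion of the bands. The rate does not depend on $\mu$. The potential may be matrix-valued, several extrema or Dirac points may lie at the energy $E_0$, and other bands may cross this energy.

The estimate cannot be improved. Suppose that the first correction to $P$ does not vanish on the energy surface, in the sense of condition (B) in \S\ref{s:lower}. Then for every potential as above there is one Schwartz function $f$ such that $e_h=J_hR_h(E+i0)K_hf-R(E+i0)f$ satisfies
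\begin{equation}\label{intro2}
\|e_h\|_{L^{2,-s}}\ge c_s\,\Omega_s(h^\kappa)\quad(s>1/2),\qquad \|e_h\|_{\cB^*}\ge c>0
\end{equation}
for small $h$ (Theorem \ref{thm:lower}). Thus on the square lattice the error is exactly of order $h^{2s-1}$, $h^2|\log h|^{1/2}$ or $h^2$. At the Dirac points of the hexagonal lattice it is exactly of order $h^{s-1/2}$, $h|\log h|^{1/2}$ or $h$.

If no other band crosses $E_0$, norm convergence persists after adding a rough or singular short-range potential (Theorem \ref{thm:rough}). For short-range potentials the S-matrix converges in operator norm (Theorem \ref{thm:S}). We do not treat saddle points, flat bands at $E_0$, or the threshold $E=0$, and we do not claim that our rate for the S-matrix is optimal.

The proof rests on a pair of conjugate operators, one on the lattice and one on $\R^d$, which $K_h$ intertwines exactly. They give Besov and radiation estimates that are uniform in $h$. The difference of the resolvents is then a pairing of an outgoing with an incoming solution. We cut this pairing off at the distance $h^{-\kappa}$, where the lattice wave and the continuum wave go out of phase.

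In \S2 we state the assumptions. In \S3 we construct the limit operator and the conjugate operators. \S4 contains the abstract estimates. We prove \eqref{intro1} in \S5 and \eqref{intro2} in \S6. Short-range potentials and the S-matrix are studied in \S7, and concrete lattices in \S8. Three technical lemmas are placed in the Appendix.

Away from the spectrum, norm resolvent convergence was proved by Nakamura--Tadano \cite{NT}. It was extended to Fourier multipliers by Cornean--Garde--Jensen \cite{CGJ1} and to other lattices by Mikami--Nakamura--Tadano \cite{MNT}. For Dirac operators see \cite{SU,CGJ2}. Kameoka--Nakamura \cite{KN} proved convergence of resonances on the square lattice, for sums of exterior dilation analytic and exponentially decaying, possibly singular, potentials. They periodize a compactly supported vector field in momentum space, and our conjugate operators are a multi-band version of this device. We know of no earlier error estimate for the boundary values on the continuous spectrum.

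The a priori estimates in \S\ref{ss:apriori} are known in substance \cite{Mo1,Mo2,JMP,JP}. We include a proof in order to control the constants. It uses energy estimates in the spirit of \cite{GJ,Ge}, and the Cayley transform (cf.\ \cite{FRT}). The optimal regularity of boundary values in the energy is studied in \cite{BG,Kr}. H\"older continuity of order $s-1/2$ in a coupling constant appears in Faupin--M{\o}ller--Skibsted \cite{FMS}, which is the closest precedent for Lemma \ref{lem:compare}. In \S7 we use Agmon's Fredholm and bootstrap argument \cite{Ag}, and we transfer invertibility to the lattice much as in \cite{KN}.

We write $\jb x=(1+|x|^2)^{1/2}$ and $D=-i\nabla_x$. The letters $C,c$ denote positive constants independent of $0<h<h_0$, where $h_0$ is small. Sums over $r$ run over $r=1,2,4,\dots$. A function of $\xi$ is $O_\infty(w)$ if it and each of its derivatives are $O(w)$, uniformly in $h$.

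\section{Preliminaries}

\subsection{Fourier transform and function spaces}
Let $d\ge1$, $\Z^d_h=h\Z^d$, $\T^d=\R^d/(2\pi\Z)^d$ and $\T^d_h=h^{-1}\T^d$. Each point of $\Z_h^d$ has mass $h^d$. The formula
\[
\widehat u(\xi)=(2\pi)^{-d/2}\int e^{-ix\cdot\xi}u(x)\,dx
\]
then defines unitary maps $L^2(\Z^d_h)\to L^2(\T^d_h)$ and $L^2(\R^d)\to L^2(\R^d)$. In both cases $m(D)$ is multiplication of $\widehat u$ by $m(\xi)$.

On either space, $L^{2,s}$ has the norm $\|u\|_s=\|\jb x^su\|$, and $\|T\|_{s,t}$ is the norm of $T:L^{2,s}\to L^{2,t}$. The Agmon--H\"ormander norms \cite{AH} are
\[
\|u\|_{\cB}=\|1_{|x|<1}u\|+\sum_r r^{1/2}\|1_{r\le|x|<2r}u\|,\qquad
\|u\|_{\cB^*}=\sup_{r\ge1}r^{-1/2}\|1_{|x|\le r}u\|.
\]
Replacing $|x|$ by $|A|$ for a self-adjoint operator $A$, we obtain $\cB(A)$ and $\cB^*(A)$. On $\R^d$, $H^{\nu,s}$ has the norm $\|\jb x^su\|_{H^\nu}$. The class $S^m$ consists of the smooth functions with $|\partial^\alpha v(x)|\le C_\alpha\jb x^{m-|\alpha|}$. We shall use
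\begin{equation}\label{Omegasum}
\Omega_s(\delta)^2\asymp\delta^2\sum_{r\le1/\delta}r^{3-2s}\asymp\delta^2\sum_r r^{3-2s}\jb{\delta r}^{-2}.
\end{equation}

\subsection{Commutators}
Suppose that each Hilbert space under consideration carries a self-adjoint operator $A$. A bounded operator $T$ between two of them is \emph{smooth} if $t\mapsto e^{-itA}Te^{itA}$ is $C^\infty$ in norm. Equivalently, $T'=i(TA-AT)$ and all its iterates $T^{(n)}$ are bounded. We put $|T|_n=\max_{j\le n}\|T^{(j)}\|$. Leibniz' rule holds, and bounded inverses of smooth operators are smooth.

\subsection{Lattice Schr\"odinger operators}
Let $\cL(\theta)$ be a smooth Hermitian $N\times N$ matrix function on $\T^d$. For a periodic graph with $N$ vertices per cell, it is the symbol of $-\Delta_\Gamma-E_0$. On $L^2(\Z^d_h;{\bf C}^N)$ we consider
\[
H_{0,h}=h^{-\nu}\cL(hD),\qquad H_h=H_{0,h}+V_h .
\]
The assumptions are the following.

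\medskip\noindent
({\bf A-1}) {\it There are points $\theta_1,\dots,\theta_M$ with ${\bf h}_k:=\ker\cL(\theta_k)\ne\{0\}$, and an integer $\nu\ge1$, such that near $\theta_k$ each of the $\dim{\bf h}_k$ small eigenvalues of $\cL(\theta)$ has modulus $\asymp|\theta-\theta_k|^\nu$.}

\medskip\noindent
({\bf A-2}) {\it For each $\theta$ in $\Sigma:=\{\det\cL=0\}\setminus\{\theta_1,\dots,\theta_M\}$ there is $e\in\R^d$ such that the form $e\cdot\nabla\cL(\theta)$ is positive definite on $\ker\cL(\theta)$.}

\medskip\noindent
({\bf V-1}) {\it $V\in S^{-\mu}$ for some $\mu>0$, $V(x)$ is a Hermitian $N\times N$ matrix, and $V_h=V|_{\Z^d_h}$.}

\medskip
We call the $\theta_k$ the \emph{valleys}. The set $\Sigma$ is compact and may be empty. Condition (A-2) holds if $\nabla\det\cL\neq0$ on $\Sigma$. We assume (A-1) and (A-2) throughout, and (V-1) in \S\S3, 5, 6.

\section{Expansion at the valleys}

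\subsection{The limit operator}
Let $B_j=\{|\eta|<j\varepsilon_0\}$. Take $\varepsilon_0$ so small that the balls $\theta_k+\overline{B_5}$ are embedded in $\T^d$, mutually disjoint and disjoint from $\Sigma$, and that the following construction is possible on $\overline{B_5}$.

Let $\Pi_k(\eta)$ be the total eigenprojection of $\cL(\theta_k+\eta)$ for the small eigenvalues, and $\Pi_k=\Pi_k(0)$. The matrix
\[
W_k(\eta)=\big(\Pi_k(\eta)\Pi_k+(1-\Pi_k(\eta))(1-\Pi_k)\big)\big(1-(\Pi_k(\eta)-\Pi_k)^2\big)^{-1/2}
\]
is smooth and unitary, and $W_k\Pi_kW_k^*=\Pi_k(\eta)$; see \cite[Chapter I, \S\S4.6, 6.8]{Ka}. Since $\Pi_kW_k\Pi_k=\Pi_k(1-(\Pi_k(\eta)-\Pi_k)^2)^{1/2}$, we have
\begin{equation}\label{parallel}
W_k(0)=1,\qquad \Pi_k\nabla W_k(0)\Pi_k=0.
\end{equation}
On ${\bf h}_k\oplus{\bf h}_k^\perp$ we have $W_k^*\cL(\theta_k+\eta)W_k=\ell_k(\eta)\oplus\ell_k^\perp(\eta)$, with $\ell_k^\perp$ invertible. By (A-1), $|\ell_k(\eta)v|\asymp|\eta|^\nu|v|$. Hence the Taylor series of $\ell_k$ begins with an elliptic homogeneous matrix polynomial $P_k$ of degree $\nu$. On ${\bf h}=\bigoplus_k{\bf h}_k$ put
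\[
\ell=\bigoplus_k\ell_k,\qquad P=\bigoplus_kP_k,\qquad \wV=\bigoplus_k\Pi_kV|_{{\bf h}_k}.
\]
The limit operator is $H=P(D)+\wV$ on $L^2(\R^d;{\bf h})$, with domain $H^\nu$. If $V$ is scalar, then $\wV=V$.

\begin{definition}
We put $\kappa=2$ if $\nu\ge2$, $V$ is scalar and $\ell(\eta)=P(\eta)+O(|\eta|^{\nu+2})$. Otherwise $\kappa=1$. We denote by $Q=\bigoplus Q_k$ the Taylor term of $\ell$ of degree $\nu+\kappa$.
\end{definition}

Outside \S4 and the Appendix we write $\delta=h^\kappa$. Define $P_h$, $Q_h$ and $g_k$ on $B_5/h$ by
\[
P_h(\xi)=h^{-\nu}\ell(h\xi)=P(\xi)+\delta Q_h(\xi),\qquad g_k(\xi)=\big(h^{-\nu}\cL(\theta_k+h\xi)+i\big)^{-1}.
\]
Then $Q_h\to Q$ locally uniformly. Taylor's formula and the lower bound for $\ell$ give
\begin{gather}
P_h=O_\infty(\jb\xi^\nu),\qquad (P_h+i)^{-1}=O_\infty(\jb\xi^{-\nu}),\qquad Q_h=O_\infty(\jb\xi^{\nu+\kappa}),\label{symb1}\\
g_k(\xi)\Pi_k(h\xi)=O_\infty(\jb\xi^{-\nu}),\qquad g_k(\xi)(1-\Pi_k(h\xi))=O_\infty(h^\nu).\label{symb2}
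\end{gather}

We fix a compact interval $I\subset\R\setminus\{0\}$ which contains no eigenvalue of $H$, and put $I_\pm=\{{\rm Re}\,z\in I,\ 0<\pm{\rm Im}\,z\le1\}$. On the closure $\overline{I_\pm}$, a real point $E$ stands for $E\pm i0$. Changing the signs of $\cL$ and $V$ if necessary, we assume in the proofs that $I\subset(0,\infty)$.

\subsection{Gauge transformation}\label{ss:gauge}
If $\widehat v$ is supported in $B_5/h$, put $(\cG_kv)(x)=e^{i\theta_k\cdot x/h}v(x)$ for $x\in\Z^d_h$. This isometry translates $\widehat v$ by $\theta_k/h$. Take $\chi\in C_0^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. Put $j_k=\chi W_k|_{{\bf h}_k}$ and
\[
K_hf=\sum_k\cG_k\,j_k(hD)f_k,\qquad J_h=K_h^* .
\]
Thus $J_h$ combines a gauge transformation, a band projection and an interpolation, as in \cite{IJ}. We have
\begin{equation}\label{intertwine}
H_{0,h}K_h=K_hP_h(D),\qquad J_hK_h=\chi(hD)^2 .
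\end{equation}
The operator $K_hJ_h$ is a Fourier multiplier, with symbol $\chi(\eta)^2\Pi_k(\eta)$ at $h\xi=\theta_k+\eta$.

\subsection{Conjugate operators}
Choose $\Lambda$ so that $|P(\xi)v|$ and $|P_h(\xi)v|$ are at least $(1+\max I)|v|$ for $|\xi|\ge\Lambda$. Take a real $\psi\in C_0^\infty(\R^d)$ with $\psi=1$ for $|\xi|\le\Lambda$, and put
\[
a(\xi)=\psi(\xi)\xi,\qquad A=\tfrac12\big(x\cdot a(D)+a(D)\cdot x\big).
\]
Then $m(D)'=(a\cdot\nabla m)(D)$. We take $h_0$ so small that ${\rm supp}\,\psi\subset B_1/h$.

The condition in (A-2) says that $e\cdot\nabla\cL+C\cL^2>0$ at $\theta$ for large $C$. This is open in $\theta$ and convex in $e$. A partition of unity therefore gives a real smooth vector field $X$ on $\T^d$, vanishing on the balls $\theta_k+B_5$, such that
\begin{equation}\label{X}
X\cdot\nabla\cL+C\cL^2\ge c\qquad\text{outside }\textstyle\bigcup_k(\theta_k+B_1).
\end{equation}
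On the lattice we use $A_h=A_h^0+A_h^1$, where
\[
A_h^0=\sum_k\cG_kW_k(hD)\,A\,W_k(hD)^*\cG_k^*,\qquad A_h^1=\tfrac12h^{\nu-1}\big(x\cdot X(hD)+X(hD)\cdot x\big).
\]
In the Fourier representation, $A$ and $A_h$ are symmetric first order operators. Their principal parts are scalar and their coefficients are $O_\infty(1)$. They generate unitary groups which preserve the smooth rapidly decreasing functions. Since $\chi(h\xi)=1$ near ${\rm supp}\,a$, we have $A_hK_h=K_hA$, that is, $K_h'=0$.

Both $A$ and $A_h$ map $L^{2,t}$ to $L^{2,t-1}$ uniformly in $h$. By interpolation, on either space,
\begin{equation}\label{Ax}
\|\jb A^su\|\le C\|u\|_s\quad(0\le s\le2),\qquad \|u\|_{\cB(A)}\le C\|u\|_{\cB},
\end{equation}
and the dual inequalities hold.

For $m\le0$, let $\cO^m$ be the class of families $T=T_h$ such that $\sup_h\|T^{(n)}\|_{t,t-m}<\infty$ for all $n\ge0$ and $t\in\R$. It is closed under adjoints, and $\cO^m\cO^{m'}\subset\cO^{m+m'}$. By Lemma \ref{lem:class}, $K_h\in\cO^0$ and $V_h,\wV\in\cO^{-\mu}$.

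\subsection{Consistency}

\begin{lemma}\label{lem:cons}
$V_hK_h-K_h\wV=\delta(H_{0,h}Y_h+Z_h)$ with $Y_h,Z_h\in\cO^{-\mu}$.
\end{lemma}

\begin{proof}
The function $\chi(2hD)V$ differs from $V$ by $O(h^2)$ in $S^{-\mu}$, by Taylor's formula. We may therefore assume that the Fourier transform of $V$ is supported in $B_1/h$. Then
\[
(V_hK_h-K_h\wV)f=\sum_k\cG_kT_kf_k,\qquad T_k=Vj_k(hD)-j_k(hD)\Pi_kV,
\]
and $T_kf_k$ has Fourier support in $B_3/h$. Take $\widetilde\chi\in C_0^\infty(B_4)$ equal to $1$ on $B_3$, and put $g=\widetilde\chi(h\xi)g_k(\xi)$. Then $\cG_kT_k=(H_{0,h}+i)\cG_kg(D)T_k$. It suffices to prove that $\cG_kg(D)T_k\in\delta\,\cO^{-\mu}$.

Let $b\in C_0^\infty(B_2)$ be a matrix function with $\Pi_kb(0)=0$. Then $\Pi_k(h\xi)b(h\xi)=O_\infty(h\jb\xi)$, so \eqref{symb2} gives
\begin{equation}\label{gain}
g(\xi)b(h\xi)=O_\infty(h).
\end{equation}
If $V$ is scalar, Lemma \ref{lem:class}(3) shows that $T_k\in ih(\nabla j_k)(hD)\cdot\nabla V+h^2\cO^{-\mu}$. By \eqref{parallel}, \eqref{gain} applies to $b=\partial_lj_k$, and we obtain the factor $h^2$.

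In general, by linearity, let $V=v(x)\mathsf M$ with $v$ scalar and $\mathsf M$ a constant matrix. Then
\[
T_k=\mathsf M[v,j_k(hD)]+b(hD)v,\qquad b=\mathsf Mj_k-j_k\Pi_k\mathsf M|_{{\bf h}_k}.
\]
The first term is in $h\cO^{-\mu}$, and $\Pi_kb(0)=0$. So we obtain the factor $h$.
\end{proof}

\begin{lemma}\label{lem:G}
Let $G_h=(H_h+i)^{-1}$ and $G=(H+i)^{-1}$. For all $n\ge1$,
\[
\|H_h^{(n)}G_h\|+|G_h|_n+|G|_n\le C_n,\qquad |G_hK_h-K_hG|_n\le C_n\delta .
\]
\end{lemma}

\begin{proof}
The operator $H_{0,h}^{(n)}$ is a Fourier multiplier. On the $k$-th ball, after conjugation by $W_k(h\xi)$, its symbol is $(a\cdot\nabla_\xi)^n$ applied to the two blocks $h^{-\nu}\ell_k(h\xi)$ and $h^{-\nu}\ell_k^\perp(h\xi)$. The first result is $O(1)$. The second is $O(h^{1-\nu})$, and on this block $g_k=O(h^\nu)$. Outside the balls the symbol is $h^{\nu(n-1)}((X\cdot\nabla)^n\cL)(h\xi)$. As $V_h\in\cO^0$, it follows that $\|H_h^{(n)}G_h\|\le C_n$. Iterating $G_h'=-G_hH_h'G_h$, we bound $|G_h|_n$. The same applies to $G$, since all $H^{(n)}$ are bounded.

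By \eqref{intertwine} and Lemma \ref{lem:cons},
\begin{equation}\label{defect}
H_hK_h-K_hH=\delta\big(K_hQ_h(D)+H_{0,h}Y_h+Z_h\big).
\end{equation}
Here $K_hQ_h(D)=(H_{0,h}+i)K_hm(D)(P(D)+i)$, where $m=(P_h+i)^{-1}Q_h(P+i)^{-1}$. By \eqref{symb1} and $\kappa\le\nu$, we have $m=O_\infty(1)$. Now multiply \eqref{defect} by $G_h$ from the left and by $G$ from the right, and use $G_h(H_{0,h}+i)=1-G_hV_h$ and $(P(D)+i)G=1-\wV G$.
\end{proof}

\section{Abstract resolvent estimates}

In this section $H$ and $A$ are self-adjoint operators in a Hilbert space, $G=(H+i)^{-1}$, and $I$ is any compact interval. If $G$ is smooth, the form $H'$ on $D(H)$ is defined by $G'=-GH'G$.

\begin{definition}
The pair $(H,A)$ is \emph{regular} on $I$ if $G$ is smooth and
\begin{equation}\label{mourre}
(H'v,v)\ge c\|v\|^2-C\|(H-E)v\|^2,\qquad v\in D(H),\ E\in I .
\end{equation}
\end{definition}

The constants below depend only on $I$, $s$, the constants in \eqref{mourre}, and finitely many $|G|_n$. The pair $(-H,-A)$ is regular on $-I$, and we use this to pass from $I_+$ to $I_-$.

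\subsection{A priori estimates}\label{ss:apriori}

\begin{lemma}\label{lem:apriori}
Let $(H,A)$ be regular on $I$, $z\in I_\pm$ and $1/2<s\le2$. Then
\begin{gather}
\|R(z)f\|_{\cB^*(A)}\le C\|f\|_{\cB(A)},\label{besov}\\
\|\jb A^{s-1}1_{\pm A<0}R(z)f\|\le C\|\jb A^sf\|.\label{rad}
\end{gather}
\end{lemma}

\begin{proof}
Let $z\in I_+$. Put $U=1-2iG$, which is unitary, and $\zeta=(z-i)/(z+i)$, so that $|\zeta|<1$. Then
\begin{equation}\label{cayley}
U-\zeta=\frac{2i}{z+i}(H-z)G,\qquad (U-\zeta)^{-1}=\frac{z+i}{2i}\big(1+(z+i)R(z)\big).
\end{equation}
So it suffices to estimate $u=(U-\zeta)^{-1}f$. Put $\mathcal M=A-U^*AU=2G^*H'G$. Apply \eqref{mourre} to $v=Gw$, and note that $\|w\|\le\|(H-z)v\|+C\|v\|$. This gives
\begin{equation}\label{mourreU}
(\mathcal Mw,w)\ge c\|w\|^2-C\|(U-\zeta)w\|^2 .
\end{equation}

Let $\phi\in C_0^\infty(\R)$ be real and supported in a compact interval $\Delta$, and let $F(\lambda)=\int_\lambda^\infty\phi^2$. For $r\ge1$ put $\phi_r=\phi(A/r)$, $F_r=F(A/r)$ and $w_r=\jb{{\rm dist}(A,r\Delta)}^{-2}$. By Lemma \ref{lem:comm}(3),
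\[
U^*F_rU-F_r=r^{-1}\phi_r\mathcal M\phi_r+w_rO(r^{-2})w_r,\qquad [U,\phi_r]=O(r^{-1})w_r .
\]
Since $Uu=\zeta u+f$, $|\zeta|<1$ and $F\ge0$,
\[
((U^*F_rU-F_r)u,u)\le2|(F_ru,f)|+(F_rf,f).
\]
Taking $w=\phi_ru$ in \eqref{mourreU}, we obtain
\begin{equation}\label{energy}
\|\phi_ru\|^2\le C\big\{r|(F_ru,f)|+r(F_rf,f)+\|\phi_rf\|^2+r^{-1}\|w_ru\|^2\big\}.
\end{equation}

First let $\phi=1$ on $[-1,1]$ and $\Delta=[-2,2]$. Put $\mathsf n=\sup_{r\ge r_0}r^{-1/2}\|1_{|A|\le r}u\|<\infty$. For $r\ge r_0$ we have $\|w_ru\|^2\le Cr\,\mathsf n^2$, with $C$ independent of $r_0$. Also $\|u\|_{\cB^*(A)}\le r_0^{1/2}\mathsf n$. Dividing \eqref{energy} by $r$, we get
\[
\mathsf n^2\le C\big(r_0^{1/2}\,\mathsf n\,\|f\|_{\cB(A)}+\|f\|^2+r_0^{-1}\mathsf n^2\big).
\]
Choosing $r_0$ large proves \eqref{besov}.

Next let $\phi=1$ on $[-2,-1]$ and $\Delta=[-3,-1/2]$. For $1/2<s\le2$ we have
\begin{gather*}
\sum_rr^{2s-1}F(\lambda/r)\le C\jb\lambda^{2s-1}1_{\lambda<0},\\
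\sum_rr^{2s-3}\jb{{\rm dist}(\lambda,r\Delta)}^{-4}\le C\big(\jb\lambda^{2s-3}1_{\lambda<0}+\jb\lambda^{-2}\big).
\end{gather*}
For the second bound, note that ${\rm dist}(\lambda,r\Delta)\ge c(r+|\lambda|)$ unless $\lambda/r\in[-4,-1/4]$. Put $\mathsf m=\|\jb A^{s-1}1_{A<0}u\|$. It is finite, because the smooth operator $(U-\zeta)^{-1}$ preserves $D(\jb A^s)$. Multiply \eqref{energy} by $r^{2s-2}$ and sum over $r$. The Cauchy--Schwarz inequality gives
\[
\mathsf m^2\le C\big(\mathsf m\|\jb A^sf\|+\|\jb A^sf\|^2+\|\jb A^{s-3/2}1_{A<0}u\|^2+\|\jb A^{-1}u\|^2\big).
\]
The third term is at most $\epsilon\,\mathsf m^2+C_\epsilon\|\jb A^{-1}u\|^2$, and $\|\jb A^{-1}u\|\le C\|\jb A^sf\|$ by \eqref{besov}. This proves \eqref{rad}.
\end{proof}

\subsection{Comparison of two resolvents}

\begin{lemma}\label{lem:compare}
Let $(H_1,A_1)$ and $(H_2,A_2)$ be regular on $I$. Let $K$ be a contraction from the first space to the second with $K'=0$. Suppose that $z_1,z_2$ lie both in $I_+$ or both in $I_-$, and that
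\[
|G_2K-KG_1|_4+|z_1-z_2|\le C_0\delta,\qquad0<\delta\le1/2 .
\]
Then, for $s>1/2$ and with $C$ depending also on $C_0$,
\[
\big\|\jb{A_2}^{-s}\big(R_2(z_2)K-KR_1(z_1)\big)\jb{A_1}^{-s}\big\|\le C\,\Omega_s(\delta).
\]
\end{lemma}

\begin{proof}
We may assume $s\le2$. Since $G_2^*K-KG_1^*=U_2^*(G_2K-KG_1)U_1^*$, we may also assume $z_j\in I_+$. Let $\|\jb{A_1}^sf\|=\|\jb{A_2}^sg\|=1$, and put
\[
u=(U_1-\zeta_1)^{-1}f,\qquad v=(U_2^*-\overline{\zeta_2})^{-1}g .
\]
By \eqref{cayley} and \eqref{besov}, it suffices to bound $(Kf,v)-(Ku,g)$. Lemma \ref{lem:apriori} applies to $u$ with the upper sign and to $v$ with the lower sign.

Take $\phi\in C_0^\infty((-2,2))$ with $\phi=1$ on $[-1,1]$, and put $\widetilde K=K\phi(\delta A_1)=\phi(\delta A_2)K$. Replacing $K$ by $\widetilde K$ changes $(Kf,v)-(Ku,g)$ by $O(\delta^{s-1/2})$. Indeed, $u$ and $v$ are bounded in $\cB^*(A)$, while $(1-\phi(\delta A))f$ and $(1-\phi(\delta A))g$ are $O(\delta^{s-1/2})$ in $\cB(A)$. Moreover,
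\[
(\widetilde Kf,v)-(\widetilde Ku,g)=(Tu,v),\qquad T=\widetilde K(U_1-\zeta_1)-(U_2-\zeta_2)\widetilde K .
\]
We have
\[
T=K[\phi(\delta A_1),U_1]+\big(KU_1-U_2K+(\zeta_2-\zeta_1)K\big)\phi(\delta A_1).
\]
Hence $|T|_4\le C\delta$, by Lemma \ref{lem:comm}(2).

For $p\in\Z$ let $e_p=1_{[p,p+1)}(A)$, and put $u_q=\|e_qu\|$, $v_p=\|e_pv\|$. Note that $e_pTe_q=0$ unless $\min\{|p|,|q|\}\le1+2/\delta$. Summing over these pairs only, Lemma \ref{lem:comm}(1) gives
\[
|(Tu,v)|\le C\delta\sum\jb{p-q}^{-4}u_qv_p .
\]
Put $\sigma_p=\jb p^{1-s}\jb{\delta p}^{-1}$. By \eqref{besov} and \eqref{Omegasum}, the sequences $(\sigma_qu_q)$ and $(\sigma_pv_p)$ have $\ell^2$-norms $O(\delta^{-1}\Omega_s(\delta))$. By \eqref{rad}, the sequences $(\jb q^{s-1}u_q)_{q<0}$ and $(\jb p^{s-1}v_p)_{p\ge0}$ are bounded in $\ell^2$.

For the pairs in the sum we have $\jb{\delta p}\le C\jb{p-q}$, and therefore
\[
1\le C\jb{p-q}^2\jb q^{s-1}\sigma_p .
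\]
By Young's inequality, the terms with $q<0$ contribute $O(\Omega_s(\delta))$. The terms with $p\ge0$ are treated symmetrically. If $p<0\le q$, then $\jb{p-q}^{-2}\le\jb p^{-1}\jb q^{-1}$, so these terms contribute $O(\delta)$ by \eqref{besov}.
\end{proof}

Taking $H_1=H_2$ and $K=1$, we see that $\jb A^{-s}R(z)\jb A^{-s}$ extends norm continuously to $\overline{I_\pm}$. The estimates of this section pass to the limit. In particular, $H$ has no singular spectrum in $I$.

\section{Long-range potentials}

We return to the operators of \S3.

\begin{lemma}\label{lem:mourre}
The pairs $(H,A)$ and $(H_h,A_h)$, $0<h<h_0$, are regular on $I$, with constants independent of $h$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:G}, only \eqref{mourre} remains to be shown. Suppose that it fails for the lattice pairs. Then there are $h_n\to0$, $E_n\in I$ and unit vectors $u_n$ with
\[
(H_{h_n}'u_n,u_n)+n\|(H_{h_n}-E_n)u_n\|^2<1/n .
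\]
We may assume $E_n\to E$, and we drop the index $n$. Since $H_h'G_h$ is bounded,
\begin{equation}\label{contra}
(H_h-E)u\to0,\qquad\limsup\,(H_h'u,u)\le0 .
\end{equation}
In particular $H_{0,h}u$ is bounded, that is, $\|\cL(hD)u\|=O(h^\nu)$.

Put $\chi_0(\theta)=\sum_k\chi(\theta-\theta_k)^2$, $u^0=\chi_0(hD)u$, $u^1=u-u^0$ and $v=J_hu$. Then $u^0=K_hv+O(h^\nu)$, and $v$ is bounded in $H^\nu$. By Lemma \ref{lem:G}, $\|J_hG_h^*-G^*J_h\|\to0$. Hence $G^*v-(E-i)^{-1}v\to0$. Since $E$ is not an eigenvalue of $H$, $v$ tends weakly to $0$. Rellich's theorem gives $\|v\|_{-\mu}\to0$, so $\|u^0\|_{-\mu}\to0$. As $[\chi_0(hD),V_h]=O(h)$, it follows that
\begin{equation}\label{free}
(H_{0,h}-E)u^0\to0 .
\end{equation}

We have $A_h^0u^1=0$. By Lemma \ref{lem:class}(2), $\|[V_h,A_h^0]\|_{-\mu,0}\le C$ and $\|[V_h,A_h^1]\|\le Ch^\nu$. Therefore $(V_h'u,u)\to0$.

Let $w_k$ be the ${\bf h}_k$-component of $W_k(hD)^*\cG_k^*u^0$, and $w=(w_k)$. The ${\bf h}_k^\perp$-components are $O(h^\nu)$. By the description of $H_{0,h}'$ in the proof of Lemma \ref{lem:G},
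\[
(H_{0,h}'u,u)=((a\cdot\nabla P_h)(D)w,w)+((X\cdot\nabla\cL)(hD)u^1,u^1)+o(1).
\]
By \eqref{free}, $(P_h(D)-E)w\to0$. The choice of $\Lambda$ then gives $(1-\psi(D))w\to0$. By Euler's identity, $a\cdot\nabla P_h=\nu\psi P_h+O(h)$. So the first term equals $\nu E\|u^0\|^2+o(1)$. By \eqref{X}, the second term is at least $c\|u^1\|^2-o(1)$. Since $\|u^0\|+\|u^1\|\ge1$, this contradicts \eqref{contra}.

For $(H,A)$ the same argument applies, with $u^0=v=w=u$, $u^1=0$ and $P_h=P$.
\end{proof}

\begin{theorem}\label{thm:main}
Assume (A-1), (A-2) and (V-1). Let $I\subset\R\setminus(\{0\}\cup\sigma_p(H))$ be a compact interval. There is $h_0>0$ such that the following holds for $0<h<h_0$ and $s>1/2$.

\noindent
(1) $H_h$ has no singular spectrum in $I$. The resolvents $R_h(z)$ and $R(z)$ extend continuously to $\overline{I_\pm}$ in ${\bf B}(L^{2,s},L^{2,-s})$. They are bounded from $\cB$ to $\cB^*$, uniformly in $h$ and $z$.

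\noindent
(2) Uniformly in $z\in\overline{I_\pm}$,
\[
\|R_h(z)K_h-K_hR(z)\|_{s,-s}+\|J_hR_h(z)K_h-R(z)\|_{s,-s}\le C_s\,\Omega_s(h^\kappa).
\]
(3) If $\Sigma=\emptyset$, then also $\|R_h(z)-K_hR(z)J_h\|_{s,-s}\le C_s\,\Omega_s(h^\kappa)$.
\end{theorem}

\begin{proof}
Assertion (1) and the first bound in (2) follow from Lemmas \ref{lem:G}, \ref{lem:apriori}, \ref{lem:compare}, \ref{lem:mourre} and \eqref{Ax}. By the equations, $(P(D)+i)R(z)$ and $R_h(z)H_{0,h}$ are also uniformly bounded from $L^{2,s}$ to $L^{2,-s}$. We have
\begin{equation}\label{cut}
(1-J_hK_h)(P(D)+i)^{-1}\in h^\nu\cO^0 .
\end{equation}
As $\nu\ge\kappa$, this gives the second bound in (2). If $\Sigma=\emptyset$, then $1-K_hJ_h=h^\nu H_{0,h}m(hD)$ with $m$ smooth on $\T^d$. Hence $\|R_h(z)(1-K_hJ_h)\|_{s,-s}\le Ch^\nu$, and (3) follows.
\end{proof}

\begin{remark}
If $V=0$, assertion (2) holds without (A-2), so it is purely local in $\theta$, like the results for the free equation in \cite{IJ}. To see this, take $X=0$ and work on the subspace of functions with Fourier support in $\bigcup_k(\theta_k+B_5)/h$. It reduces $H_{0,h}$ and $A_h$ and contains the range of $K_h$.
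\end{remark}

\begin{remark}\label{rem:small}
Let $V_n=(1-\chi(x/n))V$. Then $V_n\to0$ in $S^{-\mu/2}$, so $|\wV_n|_4\to0$. The operator $P(D)$ has no nonzero eigenvalue, so $(P(D),A)$ is regular on $I$. Hence the pairs $(P(D)+\wV_n,A)$ are uniformly regular on $I$ for large $n$. In particular they have no eigenvalues in $I$. By Lemma \ref{lem:compare}, their resolvents converge to that of $P(D)$ in ${\bf B}(L^{2,s},L^{2,-s})$ on $\overline{I_\pm}$, for all $s>1/2$.
\end{remark}

\section{Optimality of the rate}\label{s:lower}

Fix $E\in I$. The following condition does not involve the potential, except through the choice of $\kappa$.

\medskip\noindent
({\bf B}) {\it For some $k$ and $\xi_0\in\R^d$, the space $\ker(P_k(\xi_0)-E)$ is nonzero and the form $Q_k(\xi_0)$ is positive or negative definite on it.}

\medskip
By (B) there are a sign and a real $q\in C_0^\infty(\R^d)$, with $q(\xi_0)=1$, such that for small $h$
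\begin{equation}\label{definite}
\pm Q_h+C(P-E)^2\ge c\qquad\text{on }{\bf h}_k,\ \text{for }\xi\in{\rm supp}\,q .
\end{equation}
Since $H$ is a direct sum over the valleys, we may take $f$, $u$, $y$ below with values in ${\bf h}_k$. We first produce a solution which radiates near the momentum $\xi_0$.

\begin{lemma}\label{lem:flux}
There is $f\in\mathcal S(\R^d)$ such that $u=R(E+i0)f$ and $y=q(D)u$ satisfy $\|1_{2r\le|x|\le3r}\,y\|^2\ge cr$ for all large $r$.
\end{lemma}

\begin{proof}
Let $R_0$ be the resolvent of $P(D)$. For $\omega\in S^{d-1}$, let $\lambda_j(\omega)$ be the ordered eigenvalues of $P_k(\omega)$, with orthonormal eigenvectors $v_j(\omega)$. Put $\varrho_j=(E/\lambda_j)^{1/\nu}$ when $\lambda_j>0$. For $g\in\mathcal S$, polar coordinates give
\[
{\rm Im}\,(R_0(E+i0)g,g)=\frac{\pi}{\nu E}\int_{S^{d-1}}\sum_{\lambda_j>0}\varrho_j^d\,|(\widehat g(\varrho_j\omega),v_j)|^2\,d\omega .
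\]
Let $g=q(D)f_0$, where on ${\rm supp}\,q$ the function $\widehat f_0$ runs through the vectors of an orthonormal basis of ${\bf h}_k$. The sum of the resulting integrals is positive, because $q(\xi_0)=1$ and the $\lambda_j$ are continuous. Fix $f_0\in\mathcal S$ for which the integral is positive.

With $V_n$ as in Remark \ref{rem:small}, put $u_n=(P(D)+\wV_n-E-i0)^{-1}f_0$ and $y_n=q(D)u_n$. Then
\[
(P(D)+\wV_n-E)y_n=g_n:=q(D)f_0+[\wV_n,q(D)]u_n .
\]
Let $t=1/2+\mu/4$. By Lemma \ref{lem:class}(3), $\|[\wV_n,q(D)]\|_{-t,t}\to0$. So $g_n\to g$ in $L^{2,t}$, while $y_n\to R_0(E+i0)g$ in $L^{2,-t}$. Fix $n$ with ${\rm Im}\,(y_n,g_n)>0$.

Put $f=f_0+(\wV-\wV_n)u_n$. By elliptic regularity $f\in\mathcal S$. By the resolvent equation $u_n=R(E+i0)f$, so $u=u_n$ and $y=y_n$.

Take a real $\gamma\in C_0^\infty(|x|<3)$ with $\gamma=1$ for $|x|\le2$, and put $\gamma_r=\gamma(x/r)$. Integration by parts gives
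\[
2|{\rm Im}\,(\gamma_ry,g_n)|=|(y,[P(D),\gamma_r]y)|\le Cr^{-1/2}\|1_{2r\le|x|\le3r}\,y\|,
\]
since all derivatives of $y$ belong to $\cB^*$. The left-hand side has a positive limit as $r\to\infty$.
\end{proof}

\begin{theorem}\label{thm:lower}
Assume (A-1), (A-2), (V-1) and (B). There is $f\in\mathcal S(\R^d)$ such that $e_h=J_hR_h(E+i0)K_hf-R(E+i0)f$ satisfies, for small $h$,
\[
\|e_h\|_{-s}\ge c_s\,\Omega_s(h^\kappa)\quad\text{for all }s>1/2,\qquad\|e_h\|_{\cB^*}\ge c .
\]
\end{theorem}

\begin{proof}
Let $f,u,y$ be as in Lemma \ref{lem:flux}. Take a real $\beta\in C_0^\infty(1<|x|<4)$ with $\beta=1$ for $2\le|x|\le3$. Put $\beta_r=\beta(x/r)$ and $\varphi_r=q(D)\beta_r^2y$.

We have $(H-E)y=q(D)f+[\wV,q(D)]u\in L^{2,1/2}$. Also,
\[
(H-E)\varphi_r=q(D)\big(\beta_r^2(H-E)y+[P(D),\beta_r^2]y\big)+[\wV,q(D)]\beta_r^2y .
\]
Since $y$ and its derivatives are in $\cB^*$, we obtain for every $t\in\R$
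\begin{equation}\label{test}
\|\varphi_r\|_t+\|Q_h(D)\varphi_r\|_t\le C_tr^{t+1/2},\qquad\|(H-E)\varphi_r\|_t\le C_tr^{t-1/2}.
\end{equation}

Put $y_r=q(D)\beta_ru$. The functions $\beta_r$ are bounded in $S^0$, and $u\in L^{2,-1}$. So Lemma \ref{lem:class}(3) gives
\[
\beta_rm(D)y=m(D)y_r+O(1)\quad\text{in }L^2,\qquad m=1,\ P-E,\ Q_h .
\]
It follows that $\|y_r\|^2\asymp r$ for large $r$, and that
\[
(P(D)-E)y_r=\beta_r\big((H-E)y-\wV y\big)+O(1)=o(r^{1/2}).
\]
Moreover $(u,Q_h(D)\varphi_r)=(Q_h(D)y_r,y_r)+O(r^{1/2})$. By \eqref{definite}, for large $r$ and small $h$,
\begin{equation}\label{mainterm}
|(u,Q_h(D)\varphi_r)|\ge cr .
\end{equation}

Let $u_h=R_h(E+i0)K_hf$. Since $J_hK_h\varphi_r=\varphi_r$ for small $h$,
\[
(u_h,(H_h-E)K_h\varphi_r)=(f,\varphi_r)=(u,(H-E)\varphi_r).
\]
Insert \eqref{defect}, and put $\Psi_r=(H-E+\delta Q_h(D))\varphi_r$. We get
\[
(e_h,\Psi_r)=-\delta(u,Q_h(D)\varphi_r)-\delta\big(u_h,(H_{0,h}Y_h+Z_h)\varphi_r\big).
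\]
Both $u_h$ and $H_{0,h}u_h$ are bounded in $L^{2,-(1+\mu)/2}$. So the last term is $O(\delta r^{1-\mu/2})$, by \eqref{test}. With \eqref{mainterm}, this gives $|(e_h,\Psi_r)|\ge c\delta r$ for $r\ge r_0$, where $r_0$ is independent of $h$.

For $r\le1/\delta$, \eqref{test} yields $\|\jb{x/r}^n\Psi_r\|\le C_nr^{-1/2}$ for every $n\geq 0$. Therefore
\begin{equation}\label{shell}
\|\jb{x/r}^{-n}e_h\|\ge c_n\delta r^{3/2},\qquad r_0\le r\le1/\delta .
\end{equation}
If $n>s$, then $\sum_rr^{-2s}\jb{x/r}^{-2n}\le C\jb x^{-2s}$. Hence
\[
\|e_h\|_{-s}^2\ge c\,\delta^2\sum_{r_0\le r\le1/\delta}r^{3-2s},
\]
and \eqref{Omegasum} gives the first assertion. For the second, take $n=1$ and $r=1/\delta$ in \eqref{shell}, and use $\|\jb{x/r}^{-1}e_h\|\le Cr^{1/2}\|e_h\|_{\cB^*}$.
\end{proof}

\section{Perturbation by a short-range potential}

In this section we assume $\Sigma=\emptyset$. Fix $\rho>1$. For a matrix function $\Phi$ on $\R^d$, let $[\Phi]$ be the norm of multiplication by $\jb x^\rho|\Phi(x)|$ from $H^\nu$ to $L^2$. A function on $\Z_h^d$ is identified with the step function on the cells $x+[-h/2,h/2)^d$.

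\medskip\noindent
({\bf V-2}) {\it $V=V_L+V_S$ and $V_h=V_L|_{\Z^d_h}+V_{S,h}$, where $V_L$ satisfies (V-1), $V_S$ and $V_{S,h}$ are Hermitian, $V_S$ is a limit of $C_0^\infty$ functions with respect to $[\,\cdot\,]$, and $[V_{S,h}-V_S]\to0$.}

\medskip
If $2\le p<\infty$ and $p>d/\nu$, Sobolev's inequality gives $[\Phi]\le C\sup_y\jb y^\rho\|\Phi\|_{L^p(|x-y|<1)}$. So the conditions on $V_S$ hold, with $1<\rho<1+\epsilon$, in each of the following cases.
\begin{itemize}
\item $V_S$ is continuous almost everywhere, $|V_S|\le C\jb x^{-1-\epsilon}$, and $V_{S,h}=V_S|_{\Z^d_h}$.
\item $\|V_S\|_{L^p(|x-y|<1)}\le C\jb y^{-1-\epsilon}$, and $V_{S,h}$ consists of the cell averages of $V_S$.
\end{itemize}
For $d=3$ and $\nu=2$, (V-2) thus includes Coulomb potentials. The term $\wV_S$ is relatively compact, so $H$ is self-adjoint on $H^\nu$.

\subsection{Convergence of the resolvent}

\begin{theorem}\label{thm:rough}
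Assume (A-1), $\Sigma=\emptyset$ and (V-2). Let $I\subset\R\setminus(\{0\}\cup\sigma_p(H))$ be a compact interval. Then assertion (1) of Theorem \ref{thm:main} holds. For every $s>1/2$, as $h\to0$,
\[
\sup_{z\in\overline{I_\pm}}\Big(\|R_h(z)-K_hR(z)J_h\|_{s,-s}+\|J_hR_h(z)K_h-R(z)\|_{s,-s}\Big)\to0 .
\]
\end{theorem}

\begin{proof}
We may assume $s\le\min\{1,\rho/2\}$. By Remark \ref{rem:small}, we can choose $V_1=(1-\chi(x/n))V_L$ so that $H_1=P(D)+\wV_1$ has no eigenvalue in $I$. Theorem \ref{thm:main} applies to $H_1$ and $H_{1,h}=H_{0,h}+V_1$. Denote their resolvents by $R_1$ and $R_{1,h}$. Put $V_2=V-V_1$ and $V_{2,h}=V_h-V_1$. Then $V_2$ is a limit of $C_0^\infty$ functions, and $[V_{2,h}-V_2]\to0$.

\smallskip
{\it Step 1.} The operator $R_1(z):L^{2,s}\to H^{\nu,-s}$ is norm continuous on $\overline{I_\pm}$. Hence $\wV_2R_1(z)$ is compact on $L^{2,s}$ and norm continuous. We claim that $1+\wV_2R_1(z)$ is injective. For nonreal $z$ this follows from the self-adjointness of $H$.

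Let $z=E\pm i0$, $u=R_1(z)g$ and $g=-\wV_2u$. Then ${\rm Im}\,(u,g)=0$. The form ${\rm Im}\,R_1(z)$ is semidefinite, so $u=R_1(E+i0)g=R_1(E-i0)g$. Suppose that $g\in L^{2,t}$ with $s\le t\le1$. Using \eqref{rad} with both signs, and the dual of \eqref{Ax}, we get $u\in L^{2,t-1}$. By the equation, $u\in H^{\nu,t-1}$, and so $g\in L^{2,t+\rho-1}$. After finitely many steps we reach $t=1$. Then $u\in H^\nu$ and $(H-E)u=0$. Hence $u=0$ and $g=0$.

Thus $R=R_1(1+\wV_2R_1)^{-1}$ is norm continuous from $L^{2,s}$ to $H^{\nu,-s}$ on $\overline{I_\pm}$.

\smallskip
{\it Step 2.} Put $\Xi_h=V_{2,h}K_hR_1$. By Lemma \ref{lem:sob}, \eqref{intertwine} and \eqref{symb1}, the operators $V_{2,h}K_h:H^{\nu,-s}\to L^{2,s}$ and $V_{2,h}R_{1,h}:L^{2,s}\to L^{2,s}$ have norms at most $C[V_{2,h}]$. We claim that, uniformly in $z$,
\begin{equation}\label{ab}
\|V_{2,h}R_{1,h}-\Xi_hJ_h\|_{s,s}\to0,\qquad\|J_hV_{2,h}K_h-\wV_2\|_{{\bf B}(H^{\nu,-s},L^{2,s})}\to0 .
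\end{equation}
By the bounds just stated and approximation, it suffices to treat $V_2\in C_0^\infty$ and $V_{2,h}=V_2|_{\Z^d_h}$. The first limit then follows from Theorem \ref{thm:main}(3). The second follows from Lemma \ref{lem:cons}, \eqref{cut} and the identity
\[
J_hV_{2,h}K_h-\wV_2=(V_{2,h}K_h-K_h\wV_2)^*K_h-\wV_2(1-J_hK_h).
\]

\smallskip
{\it Step 3.} By \eqref{ab}, $J_h\Xi_h\to\wV_2R_1$ in norm on $L^{2,s}$. So $1+J_h\Xi_h$ has a uniformly bounded inverse for small $h$. The same is true of $1+\Xi_hJ_h$, whose inverse is $1-\Xi_h(1+J_h\Xi_h)^{-1}J_h$. By \eqref{ab} again, it is true of $1+V_{2,h}R_{1,h}$. The formula
\[
R_h=R_{1,h}-R_{1,h}(1+V_{2,h}R_{1,h})^{-1}V_{2,h}R_{1,h},
\]
and its analogue for $R$, give assertion (1) of Theorem \ref{thm:main}. Finally, modulo $o(1)$ in the norm $\|\cdot\|_{s,-s}$,
\begin{align*}
R_h=R_{1,h}(1+V_{2,h}R_{1,h})^{-1}&\equiv K_hR_1J_h(1+\Xi_hJ_h)^{-1}\\
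&=K_hR_1(1+J_h\Xi_h)^{-1}J_h\equiv K_hRJ_h .
\end{align*}
The remaining limit follows from this, \eqref{cut} and its adjoint.
\end{proof}

\subsection{Convergence of the S-matrix}
Let $d\ge2$, $V_L=0$ and $E\in I$. Assume that each $P_k(\xi)$ has simple eigenvalues for $\xi\ne0$. Let $\lambda_1(\xi),\dots,\lambda_m(\xi)$ be the eigenvalues of $P_1,\dots,P_M$ which have the sign of $E$, and let $\pi_j(\xi)$ be their eigenprojections.

On an annulus containing the energy surfaces, the corresponding $\lambda_{j,h}$ and $\pi_{j,h}$ for $P_h$ differ from these by $O(\delta)$ in $C^1$. For $\omega\in S^{d-1}$, the equation $\lambda_{j,h}(\varrho\omega)=E$ has a unique root $\varrho_{j,h}(\omega)=\varrho_j(\omega)+O(\delta)$ there. Define $\cF_h:L^{2,s}(\R^d)\to L^2(S^{d-1};{\bf h})^m$ by
\[
(\cF_hf)_j(\omega)=\Big(\frac{\varrho^{d-1}}{|\partial_\varrho\lambda_{j,h}(\varrho\omega)|}\Big)^{1/2}\pi_{j,h}(\varrho\omega)\widehat f(\varrho\omega)\Big|_{\varrho=\varrho_{j,h}(\omega)} .
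\]
Define $\cF$ in the same way for $P$. Then $\cF_hJ_h$ and $\cF$ give the spectral representations of $H_{0,h}$ and $P(D)$ at the energy $E$. We use the stationary form of the S-matrices (see \cite{Ya} and \cite[\S7]{IJ}):
\begin{alignat*}{2}
S_h(E)&=1-2\pi i\,\cF_hJ_h\cT_hK_h\cF_h^*,&\qquad\cT_h&=V_h-V_hR_h(E+i0)V_h,\\
S(E)&=1-2\pi i\,\cF\cT\cF^*,&\cT&=\wV-\wV R(E+i0)\wV .
\end{alignat*}
These are the S-matrices extended by the identity to the fixed space $L^2(S^{d-1};{\bf h})^m$.

\begin{theorem}\label{thm:S}
Under the assumptions of Theorem \ref{thm:rough} and of this subsection, $\|S_h(E)-S(E)\|\to0$ uniformly in $E\in I$. If $V$ satisfies (V-1) with $\mu>1$, then
\[
\|S_h(E)-S(E)\|\le C_s\,\Omega_s(h^\kappa)\qquad\text{for }1/2<s<\mu-1/2 .
\]
In particular the error is $O(h^\kappa)$ if $\mu>2$.
\end{theorem}

\begin{proof}
By the Cauchy--Schwarz inequality in the Fourier variable, $|g(\varrho)-g(\varrho')|\le C\Omega_s(\delta)\|g\|_{H^s(\R)}$ if $|\varrho-\varrho'|\le C\delta$. Apply this to $\widehat f(\varrho\omega)$, cut off to the annulus, and integrate the square over $\omega$. We obtain
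\begin{equation}\label{trace}
\|(\cF_h-\cF)f\|\le C\,\Omega_s(\delta)\|f\|_s,\qquad s>1/2 .
\end{equation}
The ranges of $\cF_h^*$ and $\cF^*$ have bounded Fourier support, so $\cF_h^*\to\cF^*$ in norm as operators into $H^{\nu,-s}$.

In the proof of Theorem \ref{thm:rough} we now have $V_1=0$ and $\cT_h=(1+V_hR_{1,h})^{-1}V_h$. By \eqref{ab} and Step 3,
\[
J_h\cT_hK_h=(1+J_h\Xi_h)^{-1}J_hV_hK_h+o(1)\to(1+\wV R_1)^{-1}\wV=\cT
\]
in ${\bf B}(H^{\nu,-s},L^{2,s})$ for $s$ close to $1/2$. This proves the first assertion.

For the second, put $t=\mu-s>1/2$. Let $\varphi=\cF_h^*b$ with $\|b\|=1$, and $u_h=K_h\varphi-R_h(E+i0)V_hK_h\varphi$. Then $\varphi$, $u_h$ and $H_{0,h}u_h=(E-V_h)u_h$ are bounded in $L^{2,-t}$. The adjoint of Lemma \ref{lem:cons} gives
\[
J_h\cT_hK_h\varphi=J_hV_hu_h=\wV J_hu_h+O(\delta)\quad\text{in }L^{2,s}.
\]
Lemma \ref{lem:cons} and Theorem \ref{thm:main} give
\[
J_hu_h=\varphi-R(E+i0)\wV\varphi+O(\Omega_s(\delta))\quad\text{in }L^{2,-s}.
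\]
Hence $\cF_hJ_h\cT_hK_h\cF_h^*=\cF_h\cT\cF_h^*+O(\Omega_s(\delta))$. Now use \eqref{trace}, noting that $\cT$ maps $L^{2,-t}$ to $L^{2,s}$ and $L^{2,-s}$ to $L^{2,t}$.
\end{proof}

Since $S(E)$ is a direct sum over $k$, the scattering between different valleys tends to zero in norm.

\section{Derivation of Schr\"odinger and Dirac equations}

For the planar lattices we use the symbols listed in \cite[\S\S7--9]{IJ}, and put
\[
\gamma(\theta)=1+e^{i\theta_1}+e^{i\theta_2},\qquad p(\theta)=\theta_1^2-\theta_1\theta_2+\theta_2^2 .
\]
In this section subscripts on $\theta$ denote coordinates.

\subsection{The bottom of the spectrum}
Let $\Gamma$ be any connected, locally finite $\Z^d$-periodic graph with finitely many vertices per cell. Let $\cL$ be the symbol of its combinatorial or normalized Laplacian, with spectrum starting at $0$. Up to constant weights, $(\cL(\theta)v,v)$ is the sum of $|v_a-e^{in\cdot\theta}v_b|^2$ over the edges $(a,b+n)$ modulo translations.

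Join each vertex to its $d$ unit translates by paths. This shows that $(\cL(\theta)v,v)\ge c|\theta|^2|v|^2$ on $[-\pi,\pi]^d$. Constant vectors show that the lowest eigenvalue is $O(|\theta|^2)$, and they span $\ker\cL(0)$. So (A-1) holds with one valley, $\nu=2$ and $\Sigma=\emptyset$. The lowest eigenvalue is even in $\theta$, because $\cL(-\theta)=\overline{\cL(\theta)}$. Thus $\kappa=2$ for scalar potentials.

Here $P$ is a positive definite quadratic form. Under (V-1), $H$ has no positive eigenvalues, by the Kato--Agmon--Simon theorem \cite[Theorem XIII.58]{RS}. Taylor expansion gives the following values.
\[
\begin{array}{l|c|c|c}
\text{lattice}&\ell&P&Q\\\hline
\text{square}&\sum_j(2-2\cos\theta_j)&|\xi|^2&-\frac1{12}\sum_j\xi_j^4\\
\text{triangular}&(9-|\gamma|^2)/6&p/3&-p^2/36\\
\text{hexagonal}&1-|\gamma|/3&p/9&-p^2/324\\
\text{Kagome}&(3-|\gamma|)/4&p/12&-p^2/432
\end{array}
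\]
In each case (B) holds for all $E>0$. Theorems \ref{thm:main} and \ref{thm:lower} give the following.

\begin{theorem}
Let $V\in S^{-\mu}$ be real-valued, $\mu>0$, $E>0$ and $s>1/2$. At the bottom of the spectrum of any such graph,
\[
\|J_hR_h(E\pm i0)K_h-R(E\pm i0)\|_{s,-s}\le C\,\Omega_s(h^2).
\]
For the four lattices in the table, the left-hand side is $\asymp\Omega_s(h^2)$.
\end{theorem}

Theorems \ref{thm:rough} and \ref{thm:S} apply as well. This includes the Kagome lattice and the subdivision of the square lattice. On these lattices unique continuation fails, and \cite{IJ} treats nonreal energies only.

\subsection{Dirac points}
For the hexagonal lattice at $E_0=0$,
\[
\cL=-\frac13\begin{pmatrix}0&\gamma\\\overline\gamma&0\end{pmatrix}.
\]
The valleys are $\theta^\pm=\pm(2\pi/3,-2\pi/3)$, and $\Sigma=\emptyset$, $\nu=\kappa=1$. The matrices $P_\pm(\xi)$ are linear in $\xi$ and traceless, with $P_\pm(\xi)^2=p(\xi)/9$. So $H$ is the sum of two massless Dirac operators with potential $V$.

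For the Kagome lattice at $E_0=-1/4$, the eigenvalues of $\cL$ are $\pm|\gamma|/4$ and $3/4$. The valleys are the same, and $\Sigma=\emptyset$.

For the two-layer graphite lattice of \cite{IJ} at $E_0=1/4$, the eigenvalues are $\pm|\gamma|/4$ and $-1/2\pm|\gamma|/4$. Here $\Sigma=\{|\gamma|=2\}$ is not empty. Condition (A-2) holds, because the critical values of $|\gamma|^2$ are $0$, $1$ and $9$.

In all three cases the small eigenvalues are $\pm|\gamma|$ times a constant, and
\[
|\gamma(\theta^++(t,-t))|=\sqrt3\,t-t^2/2+O(t^3),\qquad t\downarrow0 .
\]
By first order perturbation theory, the coefficient of $t^2$ in such an eigenvalue is the value of the form $Q(1,-1)$ on the corresponding unit eigenvector of $P(1,-1)$. It is not zero, so (B) holds for all $E\neq0$.

\begin{theorem}
At the Dirac points of the hexagonal, Kagome and graphite lattices, for every $V$ satisfying (V-1), every $E\in\R\setminus(\{0\}\cup\sigma_p(H))$ and every $s>1/2$,
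\[
\|J_hR_h(E\pm i0)K_h-R(E\pm i0)\|_{s,-s}\asymp\Omega_s(h).
\]
\end{theorem}

For the first two lattices, Theorems \ref{thm:rough} and \ref{thm:S} also apply.

\section{Appendix}

\subsection{The classes $\cO^m$}

\begin{lemma}\label{lem:class}
Let $m\le0$, and let $v$ range over a bounded subset of $S^m$.

\noindent
(1) If $b=O_\infty(1)$, then $b(D)\in\cO^0$ on $\R^d$ or $\Z^d_h$. If $b$ is a function on $\R^d$ supported in $B_4/h$, then also $\cG_kb(D)\in\cO^0$.

\noindent
(2) Multiplication by $v$ is in $\cO^m$ on $\R^d$ and on $\Z^d_h$. On the lattice, $\|[v,A_h^0]\|_{m,0}\le C$ and $\|[v,A_h^1]\|\le Ch^\nu$. For a smooth scalar function $b$ on $\T^d$, $\|[v,b(hD)]\|\le Ch$.

\noindent
(3) Let $j$ range over a bounded subset of $C_0^\infty(\R^d)$, and let $v$ or $j$ be scalar. Then on $\R^d$
\[
[v,j(D)]\in\cO^{m-1},\qquad[v,j(hD)]-ih(\nabla j)(hD)\cdot\nabla v\in h^2\cO^m .
\]
\end{lemma}

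\begin{proof}
In the Fourier representation, $L^{2,t}$ is a Sobolev space, on which multiplication by $b$ is uniformly bounded. The principal parts of $A$ and $A_h$ are scalar, and they correspond under $\cG_k$. So commutation with them produces a multiplier of the same kind. This proves (1).

Let $\tau_wu=u(\cdot-w)$. Consider operators $\int t_w(x)\tau_w\,d\sigma(w)$, where $\sigma$ is a positive measure, carried by $\Z^d_h$ in the lattice case. Assume that for each $n$ and each seminorm $\mathsf p$ of $S^m$, $\int\jb w^n\mathsf p(t_w)\,d\sigma$ is bounded uniformly in $h$. By Peetre's inequality, such an operator maps $L^{2,t}$ to $L^{2,t-m}$ uniformly.

Each of $A$, $A_h^0$, $A_h^1$ has the form $\int(\alpha(w)\cdot x+\beta(w))\tau_w\,d\sigma(w)$, where $\alpha$ has scalar components and all moments of $|\alpha|+|\beta|$ are uniformly bounded. For $A_h^0$ these moments are bounded by Riemann sums of uniformly rapidly decreasing functions. For $A_h^1$, $\alpha$ consists of the Fourier coefficients of $h^{\nu-1}X$, and $\beta=-\alpha\cdot w/2$. The identity
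\begin{multline*}
[t(x)\tau_w,(\alpha\cdot x+\beta)\tau_{w'}]\\
=\big\{(t(x)-t(x-w'))\,\alpha\cdot x-t(x)\,\alpha\cdot w+t(x)\beta-\beta t(x-w')\big\}\tau_{w+w'}
\end{multline*}
shows that our class of operators is stable under commutation with $A$, $A_h^0$ and $A_h^1$. In particular it is contained in $\cO^m$.

For $[v,A_h^1]$ the coefficient is $(v(x)-v(x-w'))\,\alpha(w')\cdot(x-w'/2)$, and $\sum|w'|\jb{w'}^n|\alpha(w')|=O(h^\nu)$. The bound for $[v,b(hD)]$ is obtained in the same way. This proves (2).

For (3), write $j(hD)=\int\check j(w)\tau_{hw}\,dw$ with $\check j\in\mathcal S$. Then
\[
[v,j(hD)]=\int\check j(w)\big(v(x)-v(x-hw)\big)\tau_{hw}\,dw .
\]
Expand $v(x)$ about $x-hw$, to first order for $h=1$ and to second order in general.
\end{proof}

\subsection{Commutator expansions}

\begin{lemma}\label{lem:comm}
Let $T$ be smooth and $e_p=1_{[p,p+1)}(A)$. Let $F\in C^\infty(\R)$ have derivative $\dot F$ supported in a compact interval $\Delta$. For $r\ge1$ put
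\[
T_1=[F(A/r),T],\qquad T_2=T_1-r^{-1}[A,T]\dot F(A/r),\qquad w_r=\jb{{\rm dist}(A,r\Delta)}^{-2}.
\]
(1) $\|e_pTe_q\|\le C_n\jb{p-q}^{-n}|T|_n$. This also holds between two different spaces.

\noindent
(2) $|T_l|_n\le Cr^{-l}|T|_{n+l}$ for $l=1,2$.

\noindent
(3) $\|w_r^{-1}T_lw_r^{-1}\|\le Cr^{-l}|T|_8$ for $l=1,2$, and $\|w_r^{-1}Tw_r\|\le C|T|_4$.
\end{lemma}

\begin{proof}
We have
\[
(p-q)e_pTe_q=e_p[A,T]e_q-(A-p)e_pTe_q+e_pTe_q(A-q).
\]
Hence $(|p-q|-2)\|e_pTe_q\|\le\|e_pT'e_q\|$, and (1) follows by iteration.

Write $\dot F(\lambda)=\int g(t)e^{it\lambda}dt$ with $g\in\mathcal S$. Then $T_1=\int g(t)(it)^{-1}[e^{itA/r},T]\,dt$. Moreover,
\[
\|[e^{itA},T]\|\le|t|\,\|T'\|,\qquad\big\|[e^{itA},T]-it[A,T]e^{itA}\big\|\le t^2\|T''\| .
\]
This gives (2) for $n=0$. For general $n$, apply it to $T^{(j)}$, $j\le n$.

If $[p,p+1)$ and $[q,q+1)$ lie on the same side of $r\Delta$, then $e_pT_le_q=0$. Otherwise the distances of $p$ and $q$ to $r\Delta$ are at most $C\jb{p-q}$. So the first bound in (3) follows from (2), from (1) with $n=6$, and from Schur's test. The second follows from (1) with $n=4$ and Peetre's inequality.
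\end{proof}

\subsection{A discrete Sobolev inequality}

\begin{lemma}\label{lem:sob}
Let $\Sigma=\emptyset$ and $t\in\R$. For a matrix function $\Phi$ on $\Z_h^d$,
\[
\|\Phi u\|_{t+\rho}\le C_t[\Phi]\,\|(H_{0,h}+i)u\|_t .
\]
\end{lemma}

\begin{proof}
Take a finite smooth partition of unity on $\T^d$ whose members are supported in balls $\vartheta_l+B_4$. We arrange that either $\vartheta_l$ is a valley or the support contains no valley. Accordingly,
\[
u=\sum_le^{i\vartheta_l\cdot x/h}v_l|_{\Z^d_h},\qquad{\rm supp}\,\widehat v_l\subset B_4/h .
\]
By \eqref{symb2} and the invertibility of $\cL$ away from the valleys, $\|v_l\|_{H^{\nu,t}}\le C\|(H_{0,h}+i)u\|_t$.

Each $v=v_l$ is reproduced by convolution with $h^{-d}\phi(\cdot/h)$ for a fixed $\phi\in\mathcal S$. Hence, if $x$ lies in the cell of $x_0\in\Z_h^d$,
\[
|v(x_0)|\le C_n\int\jb w^{-n}|v(x-hw)|\,dw .
\]
By Minkowski's inequality, for $n>d+|t|$,
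\[
\|\Phi\,v|_{\Z_h^d}\|_{t+\rho}\le C[\Phi]\int\jb w^{-n}\|\tau_{hw}v\|_{H^{\nu,t}}\,dw\le C[\Phi]\,\|v\|_{H^{\nu,t}} .\qedhere
\]
\end{proof}

\end{document}
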